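\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cl}{\mathrm{cl}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Sharp eigenvalue inequalities for convex weights, and application to Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a Lieb--Thirring inequality of order $\gamma\geq1$ for real potentials extends, with the same constant, to complex potentials and to arbitrary convex weights on the eigenvalues. The proof rests on a Jensen inequality for the non-commuting real and imaginary parts of the operator. For Schr\"odinger operators, the sum of any convex weight over the eigenvalues is at most $2/\sqrt3$ times its phase space integral. For half-integrals of convex functions the factor is $1$, and the bound is then the best possible one for each weight. As an application we find the best constant in $\sum(\im\sqrt\lambda)^{2\gamma}\leq L\int|V|^{\gamma+d/2}$ for every $\gamma$ when $d\geq3$. It equals the semiclassical constant of the self-adjoint theory exactly when $\gamma\geq1+d/2$.
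\end{abstract}

\section{Introduction}

Let $A$ be a semibounded self-adjoint operator in an $L^2$-space, and suppose that the negative eigenvalues of $A+V$ satisfy a Lieb--Thirring inequality whenever the potential $V$ is real. When $V$ is complex the eigenvalues spread over the plane, and one has to ask which sums $\sum f(\lambda)$ can be bounded in terms of $V$, and by what. We answer this for convex $f$. For $A=-\Delta$ in $\Real^d$, and any convex $f:\Complex\to[0,\infty)$ which vanishes on $\Real_+=[0,\infty)$, we will prove that
\begin{equation}\label{intro}
\sum_{\lambda\in\sigma_d(-\Delta+V)}f(\lambda)\leq \frac{R}{(2\pi)^d}\int_{\Real^d}\int_{\Real^d}f\big(|\xi|^2+V(x)\big)\,d\xi\,dx .
\end{equation}
The best value of $R$ is that of the special case in which $V$ is real and $f(\lambda)=\max(-\re\lambda,0)$. In particular $R\leq2/\sqrt3$, by a theorem of Read and Schulz \cite{rs}. If $f(z)=\int_\Real g(z+q^2)\,dq$ with $g$ of the same kind, we obtain (\ref{intro}) with $R=1$. This extends the theorem of Laptev and Weidl \cite{lw} to complex potentials, and no smaller function of $V(x)$ can then be put on the right-hand side, whatever $g$ is.

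Bounds for the eigenvalues of non-self-adjoint operators have mostly been obtained in two ways. One is to count the zeros of a perturbation determinant, as Demuth and Katriel \cite{dk} did for self-adjoint operators; see \cite{dhk,frank}. The other uses the numerical range \cite{flls,hansmann}, through the following consequence of Schur's triangular form.

\begin{lemma}\label{schur}
Let $H$ be an operator in a Hilbert space, and let $\lambda_1,\dots,\lambda_N$ be the eigenvalues, with algebraic multiplicity, of its restriction to an $N$-dimensional invariant subspace of its domain. Then this subspace has an orthonormal basis $u_1,\dots,u_N$ with $\langle Hu_j,u_j\rangle=\lambda_j$.
\end{lemma}

Our upper bounds also start from Lemma \ref{schur}. The new step is to cut the convex function into layers according to its slope in the real direction, and to assign a real potential to each layer. Determinants are used to show that the results cannot be improved. We do not determine the self-adjoint constants that are still unknown, and our upper bounds do not cover non-convex weights such as moments of order $\gamma<1$.

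Section \ref{abstract} proves the passage from real to complex potentials for a general operator $A$. Section \ref{weyl} finds the asymptotic distribution of the eigenvalues for large complex step potentials. Section \ref{schrodinger} combines the two to obtain optimal inequalities for Schr\"odinger operators, and compares them with earlier ones.

\section{Eigenvalue inequalities in terms of bounds for real potentials}\label{abstract}

Throughout this section $(X,\mu)$ is a $\sigma$-finite measure space, and $A$ is a semibounded self-adjoint operator in $L^2(X)$ with closed form $a$ and form domain $Q$. We write $t_\pm=\max(\pm t,0)$. We assume that there are $\gamma\geq1$, $p>1$ and $C>0$ such that
\begin{equation}\label{hyp}
\Tr(A-U)_-^\gamma\leq C\int_XU^p\,d\mu
\end{equation}
for every bounded $U\geq0$ which vanishes outside a set of finite measure.

Let $V:X\to\Complex$ be measurable, and let $H$ be an operator in $L^2(X)$ such that every $u$ in its domain satisfies
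\begin{equation}\label{form}
u\in Q,\qquad \int_X|V||u|^2d\mu<\infty,\qquad \langle Hu,u\rangle=a[u]+\int_XV|u|^2d\mu .
\end{equation}
For $w\geq0$ we denote by $\sum_\lambda w(\lambda)$ the supremum of $\sum_{j=1}^Nw(\lambda_j)$ over all lists of eigenvalues of $H$ as in Lemma \ref{schur}.

Let $\mathcal C$ be the class of convex functions $f:\Complex\to[0,\infty)$ which vanish on $\Real_+$. For a Borel function $f:\Complex\to[0,\infty]$ we put $I^0f=f$ and
\[
I^\tau f(z)=\frac1{\Gamma(\tau)}\int_0^\infty f(z+s)\,s^{\tau-1}ds,\qquad\tau>0 .
\]
Then $I^\tau I^\sigma=I^{\tau+\sigma}$. Writing $z=x+iy$, we have for every $c>0$ and every real function $\psi$
\begin{equation}\label{frac}
I^\tau\big[(\psi(y)-cx)_+\big]=\frac{c^{-\tau}}{\Gamma(\tau+2)}\,(\psi(y)-cx)_+^{\tau+1}.
\end{equation}

We first put (\ref{hyp}) in the form in which it will be used.

\begin{lemma}\label{peierls}
Let $u_1,\dots,u_N\in Q$ be orthonormal, and let $U$ be real and measurable with $\int|U||u_j|^2d\mu<\infty$ for all $j$. Then
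\[
\sum_{j=1}^N\Big(\int_XU|u_j|^2d\mu-a[u_j]\Big)_+^\gamma\leq C\int_XU_+^p\,d\mu .
\]
\end{lemma}

\begin{proof}
We may replace $U$ by $U_+$, and by monotone convergence we may assume that $U$ is as in (\ref{hyp}). With $T=(A-U)_-$, the $j$-th term is at most $\langle Tu_j,u_j\rangle^\gamma\leq\langle T^\gamma u_j,u_j\rangle$. The sum is therefore at most $\Tr T^\gamma$.
\end{proof}

The next lemma is the main step. The functions $\psi_k$ in it need not be convex. Only their partial sums are, but this suffices.

\begin{lemma}\label{layers}
Let $g$ be the maximum of $0$ and of finitely many real affine functions of $(x,y)$, each strictly decreasing in $x$. Then there are numbers $\delta_1,\dots,\delta_K>0$ and continuous functions $\psi_1,\dots,\psi_K:\Real\to\Real$ of at most linear growth such that
\begin{equation}\label{dec}
g(x+iy)=\sum_{k=1}^K\delta_k\big(\psi_k(y)-x\big)_+ .
\end{equation}
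Moreover, for every probability measure $\nu$ on $\Real$ with finite first moment and mean $y$, and every $x\in\Real$,
\begin{equation}\label{jensen}
g(x+iy)\leq\sum_{k=1}^K\delta_k\Big(\int\psi_k\,d\nu-x\Big)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Let $-n_1<\dots<-n_K<0$ be the distinct $x$-slopes of the affine functions. Put $n_{K+1}=0$ and $\delta_k=n_k-n_{k+1}$. For fixed $y$, the function $x\mapsto g(x+iy)$ is convex and piecewise linear, with slopes among the numbers $-n_k$. Its slope is $-n_1$ near $-\infty$, and it vanishes near $+\infty$. Let $\psi_k(y)$ be the smallest $x$ at which its right derivative exceeds $-n_k$. Then $\psi_1\leq\dots\leq\psi_K$, and the right derivative equals $-\sum_k\delta_k\mathbf 1_{\{x<\psi_k(y)\}}$. Integration gives (\ref{dec}).

Put $\Psi_k=\sum_{l\geq k}\delta_l\psi_l$ and $\Psi_{K+1}=0$. Since $n_k=\sum_{l\geq k}\delta_l$, (\ref{dec}) gives, for $k\leq K$,
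\[
g(x+iy)+n_kx=\sum_{l<k}\delta_l\big(\psi_l(y)-x\big)_++\sum_{l\geq k}\delta_l\max\big(\psi_l(y),x\big).
\]
The right-hand side is at least $\Psi_k(y)$, with equality at $x=\psi_k(y)$. Hence
\[
\Psi_k(y)=\min_{x\in\Real}\big[g(x+iy)+n_kx\big].
\]
Minimizing a jointly convex function over one variable gives a convex function, so $\Psi_k$ is convex. It lies above an affine function and below $g(iy)$, so it has at most linear growth. Thus $\psi_k=(\Psi_k-\Psi_{k+1})/\delta_k$ is continuous and of at most linear growth.

Given $x$ and $y$, choose $k\in\{1,\dots,K+1\}$ such that $\psi_l(y)>x$ exactly when $l\geq k$. By (\ref{dec}) and Jensen's inequality for $\Psi_k$,
\[
g(x+iy)=\Psi_k(y)-n_kx\leq\int\Psi_k\,d\nu-n_kx=\sum_{l\geq k}\delta_l\Big(\int\psi_l\,d\nu-x\Big),
\]
which implies (\ref{jensen}).
\end{proof}

\begin{theorem}\label{transfer}
Assume (\ref{hyp}) and (\ref{form}). Then, for every $f\in\mathcal C$,
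\begin{equation}\label{tr}
\sum_\lambda I^{\gamma-1}f(\lambda)\leq C\,\frac{\Gamma(p+1)}{\Gamma(\gamma+1)}\int_XI^{p-1}f(V)\,d\mu .
\end{equation}
\end{theorem}

\begin{proof}
We may assume that the right-hand side is finite. Let $\lambda_j$ and $u_j$, $1\leq j\leq N$, be as in Lemma \ref{schur}. By (\ref{form}),
\[
\re\lambda_j=a[u_j]+\int_X\re V\,|u_j|^2d\mu,\qquad \im\lambda_j=\int_X\im V\,|u_j|^2d\mu .
\]

First let $g$ be as in Lemma \ref{layers}, and define the real potentials
\[
U_k=\psi_k(\im V)-\re V .
\]
Since $|U_k|$ is bounded by a multiple of $1+|V|$, the numbers
\[
e_{jk}=\int_XU_k|u_j|^2d\mu-a[u_j]
\]
are well defined. Apply (\ref{jensen}) with $x=\re\lambda_j+s$, taking for $\nu$ the image of $|u_j|^2d\mu$ under $\im V$. This gives
\[
g(\lambda_j+s)\leq\sum_k\delta_k(e_{jk}-s)_+,\qquad s\geq0 .
\]
By (\ref{frac}), integration in $s$ (or taking $s=0$ if $\gamma=1$) yields
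\begin{equation}\label{key}
\sum_jI^{\gamma-1}g(\lambda_j)\leq\frac1{\Gamma(\gamma+1)}\sum_k\delta_k\sum_j(e_{jk})_+^\gamma .
\end{equation}
By Lemma \ref{peierls} the inner sum is at most $C\int(U_k)_+^p\,d\mu$. By (\ref{dec}) and (\ref{frac}),
\[
\sum_k\delta_k(U_k)_+^p=\Gamma(p+1)\,I^{p-1}g(V).
\]
We conclude that
\begin{equation}\label{poly}
\sum_jI^{\gamma-1}g(\lambda_j)\leq C\,\frac{\Gamma(p+1)}{\Gamma(\gamma+1)}\int_XI^{p-1}g(V)\,d\mu .
\end{equation}

Now write $f=\sup_m\ell_m$ with a sequence of affine functions $\ell_m$. Each $\ell_m$ is non-increasing in $x$, because $f$ vanishes on $\Real_+$. Suppose that $\ell_m$ does not depend on $x$. Then $I^{p-1}f(z)=\infty$ wherever $\ell_m(z)>0$, since $p>1$. Hence $\ell_m(V)\leq0$ almost everywhere, and
\[
\ell_m(\lambda_j+s)=\int_X\ell_m(V)|u_j|^2d\mu\leq0 .
\]
Let $g_M$ be the maximum of $0$ and of those $\ell_m$, $m\leq M$, which are strictly decreasing in $x$. Then $g_M\leq f$, and by what we have just seen $g_M(\lambda_j+s)$ increases to $f(\lambda_j+s)$ for all $j$ and all $s\geq0$. Applying (\ref{poly}) to $g_M$ and letting $M\to\infty$, we obtain (\ref{tr}).
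\end{proof}

For real $V$ and $f(z)=(\re z)_-$, inequality (\ref{tr}) is (\ref{hyp}) again, so nothing is lost in the constant. No structure of $A$ has been used. The theorem therefore applies equally to magnetic, fractional and discrete operators for which (\ref{hyp}) is known.

Other self-adjoint bounds can also be inserted in (\ref{key}). For instance, if $A\geq0$, $V$ is bounded and $\gamma>1$, then \cite[Theorem 4]{dk} gives, for all $t>0$,
\[
\sum_\lambda I^{\gamma-1}g(\lambda)\leq\frac{C_{tr}(\gamma)}{\Gamma(\gamma+1)\,t^\gamma}\sum_k\delta_k\big\|e^{-t(A-(U_k)_+)}-e^{-tA}\big\|_{tr},
\]
where $C_{tr}(\gamma)$ is the constant of that theorem.

\section{Eigenvalue asymptotics in terms of phase space integrals}\label{weyl}

This section supplies the examples which show that our inequalities are optimal. We denote by $\sigma_d(H)$ the eigenvalues of a Schr\"odinger operator $H$ in $\Complex\setminus\Real_+$, repeated according to algebraic multiplicity. For a weight $w$ we put
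\begin{equation}\label{F}
F_w(v)=\frac1{(2\pi)^d}\int_{\Real^d}w(|\xi|^2+v)\,d\xi .
\end{equation}
For $w\geq0$, polar coordinates give $F_w=(4\pi)^{-d/2}I^{d/2}w$.

By a \emph{step potential} we mean $V=\sum_{i=1}^rv_i\mathbf 1_{B_i}$, where $v_i\in\Complex$ and the $B_i$ are disjoint closed balls in $\Real^d$. For $R>0$ we set
\[
V_R(x)=V(x/R),\qquad H_R=-\Delta+V_R,\qquad S=\Real_+\cup\bigcup_i(v_i+\Real_+).
\]
Large complex wells were used as test cases in \cite{bs,bps}. We need the full limit distribution of their eigenvalues, and we begin by locating them.

\begin{lemma}\label{free}
If $V$ is a step potential, then a compact subset of $\Complex\setminus S$ contains no eigenvalue of $H_R$ once $R$ is large enough.
\end{lemma}

\begin{proof}
Suppose that $H_{R_n}u_n=\lambda_nu_n$ with $u_n\neq0$, $R_n\to\infty$ and $\lambda_n\to z\notin S$. Iterating $u_n=-(-\Delta-\lambda_n)^{-1}V_{R_n}u_n$ shows that $u_n$ is continuous and tends to zero at infinity. Normalize it so that $\max|u_n|=|u_n(x_n)|=1$. Then $\Delta u_n$ is uniformly bounded. Along a subsequence, $u_n(x_n+\cdot)$ therefore converges in $C^1_{\rm loc}$ to a function $u$ with $|u(0)|=1$ and with $u$ and $\nabla u$ bounded.

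The radii of the balls $R_nB_i$ and their mutual distances tend to infinity. So we may also assume that $V_{R_n}(x_n+\cdot)$ converges almost everywhere to a potential $W$ which is $0$, one of the constants $v_i$, or $v_i$ times the indicator function of a half-space. Then $(-\Delta+W-z)u=0$.

We claim that $z$ is in the resolvent set of $-\Delta+W$. This is clear if $W$ is constant. Otherwise a Fourier transform parallel to the boundary of the half-space leads to the operators $h+|\xi'|^2$, where $h=-d^2/dt^2+v_i\mathbf 1_{\{t>0\}}$ in $L^2(\Real)$. For $\zeta\notin S$ let $k_0=\sqrt{-\zeta}$ and $k_1=\sqrt{v_i-\zeta}$, both with positive real part. Consider the solutions of $h\phi=\zeta\phi$ which equal $e^{k_0t}$ for $t<0$ and $e^{-k_1t}$ for $t>0$, respectively. Their Wronskian is $\pm(k_0+k_1)\neq0$, and the Green function built from them decays exponentially off the diagonal. So $\zeta$ is in the resolvent set of $h$. The ray $z-\Real_+$ does not meet $S$, and along it the norm of the resolvent of $h$ is continuous and tends to zero. It is therefore bounded, which proves the claim.

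Let $\chi=\exp(-\varepsilon\sqrt{1+|x|^2})$ with $0<\varepsilon<1$. Then $\chi u\in H^2(\Real^d)$, and
\[
\|(-\Delta+W-z)\chi u\|_{L^2}=\|2\nabla\chi\cdot\nabla u+u\Delta\chi\|_{L^2}\leq c\,\varepsilon\|\chi u\|_{H^1}
\]
with $c$ independent of $\varepsilon$. The resolvent is bounded from $L^2$ to $H^1$, so $\chi u=0$ for small $\varepsilon$. This contradicts $|u(0)|=1$.
\end{proof}

The rest of the argument follows a standard route from determinants to the distribution of their zeros.

\begin{theorem}\label{weyllaw}
Let $V$ be a step potential, and let $w:\Complex\to[0,\infty]$ be lower semicontinuous and vanish on $\Real_+$. Then
\begin{equation}\label{liminf}
\liminf_{R\to\infty}R^{-d}\sum_{\lambda\in\sigma_d(H_R)}w(\lambda)\geq\int_{\Real^d}F_w(V(x))\,dx .
\end{equation}
If $w$ is finite and continuous, with compact support in $\Complex\setminus\Real_+$, then the limit exists and equality holds.
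\end{theorem}

\begin{proof}
The first statement follows from the second by monotone approximation. Fix an even integer $m>d/2$. For $z\notin\Real_+$ put
\[
K_R(z)=V_R(-\Delta-z)^{-1},\qquad D_R(z)=\det{}_m\big(1+K_R(z)\big).
\]
By \cite[Theorem 4.1]{simon}, the Schatten norm of order $m$ satisfies
\begin{equation}\label{kss}
\|K_R(z)\|_m^m\leq\frac{R^d}{(2\pi)^d}\int|V|^mdx\int\big||\xi|^2-z\big|^{-m}d\xi .
\end{equation}
The regularized determinant $D_R$ is holomorphic in $\Complex\setminus\Real_+$, and its zeros, with their orders, form $\sigma_d(H_R)$; see \cite{dhk,frank}. We also have $\log|D_R|\leq c_m\|K_R\|_m^m$ \cite[Theorem 9.2]{simon}. So the subharmonic functions $\Phi_R=R^{-d}\log|D_R|$ are bounded above locally in $\Complex\setminus\Real_+$, uniformly in $R$.

In the half-plane $\Pi=\{\re z<-2\|V\|_\infty\}$ we have $\|K_R\|\leq1/2$, and
\[
R^{-d}\log D_R=\sum_{n\geq m}\frac{(-1)^{n+1}}n\,R^{-d}\Tr K_R^n .
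\]
By (\ref{kss}) the $n$-th term is $O(2^{-n})$, uniformly in $R$ and locally uniformly in $z$. Let $z\in\Pi$ be real, and let $G\geq0$ be the convolution kernel of $(-\Delta-z)^{-1}$. Since $K_R^n$ is a product of two Hilbert--Schmidt operators,
\[
R^{-d}\Tr K_R^n=\int G(y_1)G(y_2-y_1)\cdots G(-y_{n-1})\int V(x)\prod_{l=1}^{n-1}V\Big(x+\frac{y_l}R\Big)dx\,dy .
\]
The integral of the product of the kernels is $(2\pi)^{-d}\int(|\xi|^2-z)^{-n}d\xi<\infty$, and the inner integral converges boundedly to $\int V^ndx$. By dominated convergence and Vitali's theorem, $\Phi_R$ converges locally uniformly in $\Pi$ to
\[
\Phi(z)=\frac1{(2\pi)^d}\iint\log\Big|E\Big(\frac{V(x)}{|\xi|^2-z}\Big)\Big|\,d\xi\,dx,
\]
where $E(t)=(1+t)\exp\sum_{n=1}^{m-1}(-t)^n/n$.

This formula defines $\Phi$ in all of $\Complex\setminus\Real_+$. There the integrand is $\log\big||\xi|^2+V(x)-z\big|$ plus a harmonic function of $z$, and it is $O(|\xi|^{-2m})$ for large $\xi$. So $\Phi$ is subharmonic, it is harmonic off $S$, and $\Delta\Phi/2\pi$ is the measure $w\mapsto\int F_w(V(x))\,dx$.

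By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{hormander}, every sequence $R_n\to\infty$ has a subsequence along which $\Phi_{R_n}$ converges in $L^1_{\rm loc}(\Complex\setminus\Real_+)$ to a subharmonic function. By Lemma \ref{free} the limit is harmonic in $\Complex\setminus S$. This set is connected and contains $\Pi$, so the limit equals $\Phi$ on it, hence almost everywhere. Thus $\Phi_R\to\Phi$ in $L^1_{\rm loc}$, and the positive measures
\[
\frac1{2\pi}\Delta\Phi_R=R^{-d}\sum_{\lambda\in\sigma_d(H_R)}\delta_\lambda
\]
converge vaguely to $\Delta\Phi/2\pi$.
\end{proof}

\section{Application to Schr\"odinger operators}\label{schrodinger}

From now on $V\in L^q(\Real^d;\Complex)$ for some finite $q$ with $q\geq1$ and $q>d/2$. Then $|V|$ is form-compact relative to $-\Delta$, and the form sum $H=-\Delta+V$ is $m$-sectorial and satisfies (\ref{form}). Its spectrum outside $\Real_+$ consists of isolated eigenvalues of finite algebraic multiplicity; see \cite{frank}.

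We write $p=\gamma+d/2$, and denote by $L_{\gamma,d}$ the best constant in the Lieb--Thirring inequality \cite{lt}, that is, in (\ref{hyp}) with $A=-\Delta$. We put
\[
L^{\cl}_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\Gamma(p+1)},\qquad R_{\gamma,d}=\frac{L_{\gamma,d}}{L^{\cl}_{\gamma,d}} .
\]
We quote the following values. Part (i) is from \cite{lw}. Part (ii) is \cite[Theorem 2]{rs} combined with the monotonicity in $\gamma$ proved in \cite{al}. Part (iii) is from \cite{rs,oai}.

\begin{lemma}\label{known}
{\rm(i)} $R_{\gamma,d}=1$ for $\gamma\geq3/2$ and all $d$.

{\rm(ii)} $1\leq R_{\gamma,d}\leq2/\sqrt3$ for $\gamma\geq1$ and all $d$.

{\rm(iii)} $R_{\gamma,1}=2\big(\frac{2\gamma-1}{2\gamma+1}\big)^{\gamma-1/2}$ for $1\leq\gamma\leq3/2$.
\end{lemma}

The range in (i) has recently been extended below $3/2$ in higher dimensions \cite{lift}. Any such extension carries over to the results below.

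\begin{theorem}\label{main}
Let $\gamma\geq1$, $f\in\mathcal C$ and $w=I^{\gamma-1}f$. Then
\begin{equation}\label{mainineq}
\sum_{\lambda\in\sigma_d(H)}w(\lambda)\leq\frac{R_{\gamma,d}}{(2\pi)^d}\int_{\Real^d}\int_{\Real^d}w\big(|\xi|^2+V(x)\big)\,d\xi\,dx .
\end{equation}
No constant smaller than $R_{\gamma,d}$ works for all $f$ and $V$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{transfer} with $C=L_{\gamma,d}$. The constant in (\ref{tr}) is then $(4\pi)^{-d/2}R_{\gamma,d}$, and $(4\pi)^{-d/2}I^{p-1}f=(4\pi)^{-d/2}I^{d/2}w=F_w$. For real $V$ and $f(z)=(\re z)_-$, (\ref{mainineq}) is the Lieb--Thirring inequality, which gives the last statement.
\end{proof}

The cases $\gamma=1$ and $\gamma=3/2$ are the two statements made in the introduction. The conjecture of Lieb and Thirring that $R_{1,d}=1$ for $d\geq3$ is thus equivalent to the validity of (\ref{intro}) with $R=1$ for all $f\in\mathcal C$ and all complex $V$.

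One may ask whether, for a particular weight, some other function of $V$ would give a better bound than the phase space integral. The next theorem shows that it would not. It also shows why convexity enters.

\begin{theorem}\label{optimal}
Let $w:\Complex\to[0,\infty]$ be lower semicontinuous and vanish on $\Real_+$. Let $G:\Complex\to[0,\infty]$ satisfy $G(0)=0$, and suppose that
\begin{equation}\label{G}
\sum_{\lambda\in\sigma_d(-\Delta+V)}w(\lambda)\leq\int_{\Real^d}G(V(x))\,dx
\end{equation}
for all compactly supported $V$ which take finitely many values. Then
\begin{equation}\label{conv}
F_w\Big(\sum_i\theta_iv_i\Big)\leq\sum_i\theta_iG(v_i)
\end{equation}
for every finite convex combination of complex numbers $v_i$. In particular, $G\geq F_w$.
\end{theorem}

\begin{proof}
We may assume that all $\theta_i>0$ and all $G(v_i)<\infty$. Let $v=\sum\theta_iv_i$, and let $B_R$ be the ball of radius $R$ about $0$. Let $V_n$ vanish outside $B_R$, and inside $B_R$ let it take the values $v_i$, in the proportions $\theta_i$, on parallel slabs repeated with period $1/n$. Then $V_n\to v\mathbf 1_{B_R}$ weak-$*$ in $L^\infty$, and $\int G(V_n)\,dx\to|B_R|\sum\theta_iG(v_i)$.

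The operator $\mathbf 1_{B_R}(1-\Delta)^{-1/2}$ is compact, so
\[
\big\|(1-\Delta)^{-1/2}(V_n-v\mathbf 1_{B_R})(1-\Delta)^{-1/2}\big\|\to0 .
\]
Hence $-\Delta+V_n\to-\Delta+v\mathbf 1_{B_R}$ in the norm resolvent sense. Each isolated eigenvalue of the limit is therefore approached by eigenvalues of $-\Delta+V_n$ of the same total algebraic multiplicity \cite[Section IV.3]{kato}. By lower semicontinuity and (\ref{G}),
\[
\sum_{\lambda\in\sigma_d(-\Delta+v\mathbf 1_{B_R})}w(\lambda)\leq|B_R|\sum_i\theta_iG(v_i).
\]
Dividing by $|B_R|$ and applying Theorem \ref{weyllaw} gives (\ref{conv}).
\end{proof}

The weights $w=I^{\gamma-1}f$ of Theorem \ref{main} are lower semicontinuous, by Fatou's lemma. For them Theorems \ref{main} and \ref{optimal} give the following answer.

\begin{corollary}\label{answer}
Let $w=I^{\gamma-1}f$ with $f\in\mathcal C$ and $\gamma\geq1$. Then (\ref{G}) holds with $G=(2/\sqrt3)F_w$, and it fails unless $G\geq F_w$. If $\gamma\geq3/2$, then $F_w$ is the smallest function $G$ for which (\ref{G}) holds.
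\end{corollary}

For a general weight, (\ref{conv}) shows that (\ref{G}) can hold with $G=F_w$ only if $I^{d/2}w$ is convex. So some convexity assumption is unavoidable.

We turn to particular weights. Taking $f(x+iy)=(\phi(y)-x)_+$ in Theorem \ref{main} and using (\ref{frac}), we get

\begin{corollary}\label{phi}
If $\gamma\geq1$ and $\phi:\Real\to\Real$ is convex with $\phi(0)\leq0$, then
\[
\sum_{\lambda\in\sigma_d(H)}\big(\phi(\im\lambda)-\re\lambda\big)_+^\gamma\leq L_{\gamma,d}\int_{\Real^d}\big(\phi(\im V)-\re V\big)_+^{\gamma+d/2}dx .
\]
\end{corollary}

A natural weight, which sees every eigenvalue, is a power of
\[
\kappa(z)=\re\sqrt{-z}=\Big(\frac{|z|-\re z}2\Big)^{1/2}.
\]
This equals $\im\sqrt z$, for the root in the upper half-plane, and is the rate of exponential decay of the free resolvent kernel. Let $L^\Complex_{\gamma,d}\in(0,\infty]$ be the best constant in
\begin{equation}\label{kappa}
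\sum_{\lambda\in\sigma_d(H)}\kappa(\lambda)^{2\gamma}\leq L^\Complex_{\gamma,d}\int_{\Real^d}|V|^{\gamma+d/2}dx .
\end{equation}
For real $V\leq0$ this has the form of the Lieb--Thirring inequality. For $\gamma>d/2$ we define, with $\mathrm B$ the beta function,
\[
m(\varphi)=\frac1{\mathrm B(\frac12,\gamma)}\int_{-\pi/2}^{\pi/2}\big(\cos(\theta+\varphi)\big)_+^{\gamma+d/2}(\cos\theta)^{\gamma-1-d/2}\,d\theta,
\]
and $M_{\gamma,d}=\max_\varphi m(\varphi)$.

\begin{theorem}\label{best}
{\rm(a)} If $0<\gamma\leq d/2$, then $L^\Complex_{\gamma,d}=\infty$.

{\rm(b)} If $\gamma>d/2$ and $\gamma\geq1$, then $M_{\gamma,d}L^{\cl}_{\gamma,d}\leq L^\Complex_{\gamma,d}\leq M_{\gamma,d}L_{\gamma,d}$.

{\rm(c)} If $\gamma>d/2$ and $\gamma\geq3/2$, then $L^\Complex_{\gamma,d}=M_{\gamma,d}L^{\cl}_{\gamma,d}$. In this range $L^\Complex_{\gamma,d}=L^{\cl}_{\gamma,d}$ if and only if $\gamma\geq1+d/2$.
\end{theorem}

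\begin{proof}
Let $w=\kappa^{2\gamma}$. Since $\kappa(s+i)\sim1/(2\sqrt s)$ as $s\to\infty$, we have $F_w(i)=\infty$ for $\gamma\leq d/2$. Theorem \ref{optimal} gives (a).

For $\gamma\geq1$ we claim that
\begin{equation}\label{rep}
\kappa(z)^{2\gamma}=\frac1{\mathrm B(\frac12,\gamma)}\int_{-\pi/2}^{\pi/2}\big(\re(e^{i\theta}z)\big)_-^\gamma(\cos\theta)^{\gamma-1}d\theta .
\end{equation}
By homogeneity and symmetry we may take $z=-e^{2i\omega}$ with $0\leq\omega\leq\pi/2$, so that $\kappa(z)=\cos\omega$. With $\alpha=\theta+\omega$, the integral becomes
\[
\int_{|\alpha|<\pi/2-\omega}\big(\cos^2\omega-\sin^2\alpha\big)^{\gamma-1}\cos(\alpha+\omega)\,d\alpha .
\]
Only the even part $\cos\alpha\cos\omega$ of the last factor contributes. The substitution $\sin\alpha=r\cos\omega$ gives $(\cos\omega)^{2\gamma}\int_{-1}^1(1-r^2)^{\gamma-1}dr$, which proves (\ref{rep}).

By (\ref{rep}) and (\ref{frac}), $w=I^{\gamma-1}f$ with
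\[
f(z)=\frac{\Gamma(\gamma+1)}{\mathrm B(\frac12,\gamma)}\int_{-\pi/2}^{\pi/2}\big(\re(e^{i\theta}z)\big)_-(\cos\theta)^{2\gamma-2}d\theta,
\]
and $f\in\mathcal C$. Inserting (\ref{rep}) in (\ref{F}) and integrating over $\xi$ first, we find
\[
F_w(-re^{i\varphi})=L^{\cl}_{\gamma,d}\,m(\varphi)\,r^p,\qquad r\geq0 .
\]
Theorems \ref{main} and \ref{optimal} now give (b), and Lemma \ref{known}(i) gives the first statement of (c).

It remains to decide when $M_{\gamma,d}=1$. Put $\beta=\gamma-1-d/2$, so that $p+\beta=2\gamma-1$. Since $\int_{-\pi/2}^{\pi/2}(\cos\theta)^{2\gamma-1}d\theta=\mathrm B(\frac12,\gamma)$, we have $m(0)=1$. If $\beta\geq0$, H\"older's inequality gives $m(\varphi)\leq1$ for all $\varphi$.

If $\beta<0$ and $\gamma\geq3/2$, then $d\geq2$ and $p>2$, so $m$ is twice continuously differentiable. It is also even. Integration by parts gives
\[
\int_{-\pi/2}^{\pi/2}\sin^2\theta\,(\cos\theta)^{2\gamma-3}d\theta=\frac{\mathrm B(\frac12,\gamma)}{2\gamma-2},
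\]
and therefore
\[
m''(0)=p\Big(\frac{p-1}{2\gamma-2}-1\Big)=-\frac{p\beta}{2\gamma-2}>0 .
\]
Hence $M_{\gamma,d}>1$.
\end{proof}

For $d\geq3$, Theorem \ref{best} determines $L^\Complex_{\gamma,d}$ for every $\gamma>0$. As examples, the inequalities
\[
\sum\kappa(\lambda)^3\leq\frac3{16}\int_\Real|V|^2dx,\qquad \sum\kappa(\lambda)^5\leq\frac5{512\pi}\int_{\Real^3}|V|^4dx
\]
hold for all complex $V$ in dimensions one and three, respectively, and their constants are best possible.

At the endpoint $\gamma=d/2$, where (\ref{kappa}) fails, a non-homogeneous weight gives a bound on the number of eigenvalues outside a parabola.

\begin{corollary}\label{endpoint}
Let $d\geq3$. There is a constant $C_d$ such that, for all $V\in L^d(\Real^d;\Complex)$ and all $s>0$,
\[
\#\{\lambda\in\sigma_d(H):\kappa(\lambda)>s\}\leq C_d\,s^{-d}\int_{\Real^d}|V|^ddx .
\]
\end{corollary}

\begin{proof}
The function $f=(\kappa^2-s^2/2)_+$ belongs to $\mathcal C$, and $f>s^2/2$ where $\kappa>s$. For $t>0$ we have $\kappa(t+v)^2\leq|v|$. If $t\geq2|v|$, the identity $\kappa(z)^2=(\im z)^2/(2|z|+2\re z)$ gives $\kappa(t+v)^2\leq|v|^2/(2t)$. So $\kappa(t+v)^2\leq2|v|^2/t$ for all $t>0$, and
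\[
F_f(v)\leq\frac1{(2\pi)^d}\int_{|\xi|<2|v|/s}\frac{2|v|^2}{|\xi|^2}\,d\xi=C_d'\,s^{2-d}|v|^d .
\]
Now apply Theorem \ref{main} with $\gamma=1$.
\end{proof}

Our last application concerns the weight $\delta(\lambda)^p|\lambda|^{-d/2}$, where $\delta(\lambda)=\operatorname{dist}(\lambda,\Real_+)$. Demuth, Hansmann and Katriel \cite{dhk2} asked whether its sum over $\sigma_d(H)$ is bounded by a multiple of $\int|V|^p$. It is not \cite{bs,bps}, and we can find the exact rate of failure. For $0<\varepsilon<1$ let $K_\varepsilon$ be the best constant in
\[
\sum_{\lambda\in\sigma_d(H),\ \delta(\lambda)>\varepsilon|\lambda|}\frac{\delta(\lambda)^p}{|\lambda|^{d/2}}\leq K_\varepsilon\int_{\Real^d}|V|^pdx .
\]

\begin{corollary}\label{rate}
Let $\gamma\geq1$ and $c_d=(4\pi)^{-d/2}/\Gamma(d/2)$. Then
\[
c_d\leq\liminf_{\varepsilon\to0}\frac{K_\varepsilon}{|\log\varepsilon|}\leq\limsup_{\varepsilon\to0}\frac{K_\varepsilon}{|\log\varepsilon|}\leq R_{\gamma,d}\,c_d .
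\]
In particular, $K_\varepsilon\sim c_d|\log\varepsilon|$ for $\gamma\geq3/2$.
\end{corollary}

\begin{proof}
Theorem \ref{optimal}, at the point $v=i$, gives
\[
K_\varepsilon\geq c_d\int_0^{\sqrt{\varepsilon^{-2}-1}}(1+s^2)^{-d/4}s^{d/2-1}ds\sim c_d|\log\varepsilon| .
\]
For the upper bound, normalize $\int|V|^p=1$ and write $\lambda=x+iy$. Corollary \ref{phi} with $\phi(y)=|y|/b$, $b>0$, gives
\begin{equation}\label{sector}
\sum_{\lambda\in\sigma_d(H)}(|y|-bx)_+^\gamma\leq L_{\gamma,d}\,b^{-d/2}(1+b^2)^{p/2}.
\end{equation}
Fix $0<\eta<1$. If $|y|>\eta x$, then $|\lambda|$ is at most a constant, depending on $\eta$, times $|y|-\eta x/2$. By (\ref{sector}) with $b=\eta/2$, these eigenvalues contribute an amount bounded independently of $\varepsilon$ and $V$.

The remaining eigenvalues in the sum satisfy $x>0$ and $\varepsilon<|y|/x\leq\eta$. For them the substitution $b=t|y|/x$ gives
\[
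\int_{\eta\varepsilon}^\eta(|y|-bx)_+^\gamma\,b^{d/2-1}db\geq J_\eta\frac{|y|^p}{x^{d/2}}\geq J_\eta\frac{\delta(\lambda)^p}{|\lambda|^{d/2}},
\]
where $J_\eta=\int_\eta^1(1-t)^\gamma t^{d/2-1}dt$. By (\ref{sector}), they contribute at most
\[
J_\eta^{-1}L_{\gamma,d}(1+\eta^2)^{p/2}|\log\varepsilon| .
\]
As $\eta\to0$ we have $J_\eta\to\mathrm B(\gamma+1,d/2)=L^{\cl}_{\gamma,d}/c_d$, and the result follows.
\end{proof}

We close by comparing these results with earlier ones. Frank, Laptev, Lieb and Seiringer \cite{flls} proved Corollary \ref{phi} for linear $\phi$, that is, for weights which measure the distance from a half-plane. By integrating their inequality over the direction of the half-plane, Demuth, Hansmann and Katriel \cite{dhk} bounded the sum of $\delta(\lambda)^{p+\tau}|\lambda|^{-d/2-\tau}$ for $\gamma\geq1$ and $\tau>0$. B\"ogli \cite{bogli} replaced the extra factor $(\delta(\lambda)/|\lambda|)^\tau$ by more general integrable ones. The finiteness of the constant in Theorem \ref{best}(b) and the logarithmic order in Corollary \ref{rate} follow from these works and from \cite{bs,bps}. The same idea of integrating over directions is behind (\ref{rep}) and the proof of Corollary \ref{rate}. What is new in those two results is the exact constants.

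Theorem \ref{main} itself does not reduce to half-planes. The Hessian of a superposition of functions of the form $\ell_+$, with $\ell$ affine, is supported on a union of complete lines. Already for $(|\im z|-\re z)_+$ the Hessian is supported on three rays whose union contains no line. Lemma \ref{layers} removes this restriction, and so gives one bound for all convex weights, with the constant of the self-adjoint problem. For small exponents, which lie outside the convex class, the determinant method \cite{frank} gives bounds of a different form, and we do not know the optimal ones.

\end{document}
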